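\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{algorithm}
\usepackage{hyperref}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\db}{\mathrm{DB}}
\newcommand{\bb}{\mathrm{BB}}
\newcommand{\LN}{\mathrm{LN}}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Short Proofs for Online Span Minimization of Uniform Jobs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A machine that can run any number of jobs in parallel consumes energy whenever at least one of them is running. Span minimization asks for start times, within given windows, that minimize this busy time. For equal-length jobs arriving online, Liu, Khuller and Tang proved that the best competitive ratio of a deterministic algorithm with restarts is exactly the golden ratio $\phi\approx1.618$. Their upper bound rests on an eight-part induction and on an exchange argument that rearranges an optimal schedule.

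We give a short proof that needs neither. The optimal schedule is left unchanged and cut into pieces, and at most two jobs certify that each piece contains enough busy time. We also give short proofs of the other bounds in their paper: $\frac{1}{\ln 2}$ and $\frac{\sqrt3+1}{2}$ for randomized algorithms, and the lower bound of $2$ for deterministic algorithms without restarts.
\end{abstract}

\section{Introduction}

The BusyTime problem models the cost of keeping machines switched on. Jobs with release times and deadlines are placed on machines of capacity $B$, and each machine is paid for while it has work. The case $B=\infty$ is called span minimization. Khandekar et al.\ \cite{KSST} solved it offline by dynamic programming. It is the first step in their $4$-approximation for general $B$, and in the $3$-approximation of Chang et al.\ \cite{CKM}.

Online span minimization was studied by Ren and Tang \cite{RT} and by Koehler and Khuller \cite{KK}. For arbitrary job lengths there is a deterministic $5$-competitive algorithm \cite{KK} and a lower bound of $4$ \cite{LT}. For uniform jobs, several simple algorithms are $2$-competitive \cite{RT,KK,AH}. Recently, Liu, Khuller and Tang \cite{LKT} showed that either randomization or restarts can beat $2$, and they determined the exact deterministic ratio with restarts. We know of no other proofs of these results.

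\begin{definition}[Jobs and restarts]
An instance is a finite set of jobs of length $1$. Job $j$ becomes known at its release time $r_j$ and must be started by its starting deadline $s_j\ge r_j$. It is \emph{rigid} if $r_j=s_j$. The cost of a schedule is the total time during which some job runs, and a \emph{block} is a maximal interval of such time. An algorithm \emph{with restarts} may stop a running job $j$ at a time $t\le s_j$. It must then run $j$ from the beginning, starting in $[t,s_j]$.
\end{definition}

\begin{definition}[Competitiveness]
Let $\alg$ be the cost of an online algorithm and $\opt$ the least cost of an offline schedule. The algorithm is $c$-competitive if $\E[\alg]\le c\cdot\opt$ on every instance.
\end{definition}

Restarts do not help offline, so optimal schedules are taken to have none. Our upper bound with restarts pays for stopped runs, while our lower bounds count only completed runs. The results therefore hold whether or not stopped runs are charged.

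\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
setting & bound & in \cite{LKT} & here\\
\hline
deterministic, with restarts & exactly $\phi=\frac{\sqrt5+1}{2}$ & Theorems 5.4, 5.11 & Theorem \ref{thm:main}\\
randomized, no restarts & at most $\frac1{\ln2}$ & Theorem 3.5 & Theorem \ref{thm:rand-ub}\\
randomized, even with restarts & at least $\frac{\sqrt3+1}{2}$ & Theorems 4.7, 5.2 & Theorem \ref{thm:rand-lb}\\
deterministic, no restarts & at least $2$ & Section 2.2 & Theorem \ref{thm:det-lb}\\
\hline
\end{tabular}
\caption{Competitive ratios for uniform jobs.}
\label{tab:results}
\end{table}

Our main result is a short proof of the first row of Table \ref{tab:results}. The other rows are also proved in full, and no result of \cite{LKT} is assumed. The algorithms and adversaries are those of \cite{LKT}, with small changes, and flag jobs go back to \cite{RT,KK}. What is new is the analysis:
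\begin{itemize}
\item For the upper bound of $\phi$, a direct estimate valid for every schedule (Lemma \ref{lem:opt}) replaces the structural induction and the rearrangement of the optimum in \cite[Lemmas 5.7, 5.8, 5.10]{LKT}.
\item For the lower bounds of $\phi$ and $\frac{\sqrt3+1}{2}$, one inequality valid for every algorithm (Lemma \ref{lem:round}) replaces the two simulations that remove restarts and put the algorithm in a normal form.
\item For the upper bound of $\frac1{\ln2}$, the identity $\int_0^1\lceil L-\gamma\rceil\,d\gamma=L$ replaces a computation with five cases.
\end{itemize}

{\bf Outline of Paper:}
Section \ref{sec:det} is a warm-up on the lower bound of $2$ and is not used later. Sections \ref{sec:rand-ub} and \ref{sec:rand-lb} give the randomized upper and lower bounds. Section \ref{sec:restart} proves the golden ratio theorem, using only Sections \ref{sec:batches} and \ref{sec:rounds} from the earlier material.

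\section{Deterministic adversary without restarts}\label{sec:det}

The adversary below is credited to Calinescu in \cite{LKT}, where it repairs an argument of Albers and van der Heijden \cite{AH}. The comparison with two offline schedules is also from \cite{LKT}. We build the two schedules together, one round at a time.

\begin{theorem}\label{thm:det-lb}
No deterministic online algorithm without restarts is $c$-competitive for $c<2$.
\end{theorem}
\begin{proof}
Fix an integer $R\ge2$, let $\epsilon=1/R$, and release a rigid job at time $0$. There are $R$ rounds. Each begins at a time $T$ at which the algorithm starts a job, with $T=0$ in the first round.

Release a job at $T+\epsilon$. Whenever the algorithm starts the newest job at a time before $T+1$, release another one $\epsilon$ later. All these jobs have starting deadline $T+3$. Write the release time of the last one as $T+g+\epsilon$. Then $0\le g<1$, the algorithm is busy throughout $[T,T+1+g]$, and it starts the last job at some time $\tau\in[T+1,T+3]$. The round ends at a time $T'$, chosen as follows.
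\begin{itemize}
\item[(a)] If $\tau>T+2$, let $T'=\tau$. The algorithm pays at least $1+g$ during $[T,T']$.
\item[(b)] If $\tau\le T+2$, release a rigid job at $T'=T+3$. The algorithm pays at least $2$ during $[T,T']$.
\end{itemize}

We maintain two offline schedules, at least one of which is busy throughout $[T,T+1]$. Initially both run the first rigid job. In case (a), one that is busy throughout $[T,T+1]$ starts all jobs of the round at $T+g+\epsilon$, and the other starts them at $T'$. In case (b), both start them, and the new rigid job, at $T'$. The invariant is preserved, and the sum of the two costs grows by at most $1+g+\epsilon$ in case (a) and by at most $2$ in case (b). Hence $2\,\opt\le 2+\alg+R\epsilon=\alg+3$. Since $\alg\ge R$, we get $\alg/\opt\ge 2R/(R+3)$, which tends to $2$.
\end{proof}

\section{Randomized algorithm}\label{sec:rand-ub}

\subsection{Preparations: batches}\label{sec:batches}

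Both of our algorithms have the following form.

\begin{definition}[Batches]\label{def:batch}
Put $u_0=-\infty$. For $i=1,2,\dots$, as long as some job is released after $u_{i-1}$, let the \emph{flag job} $f_i$ be one with the smallest starting deadline among the jobs released after $u_{i-1}$. Ties are broken arbitrarily. Batch $i$ \emph{opens} at $t_i=s_{f_i}$ and \emph{closes} at a time $u_i\ge t_i$ chosen by the algorithm. It consists of the jobs $j$ with $u_{i-1}<r_j\le u_i$, and each of them is started at $\max\{r_j,t_i\}$.
\end{definition}

Every job $j$ of batch $i$ has $s_j\ge t_i$, so the schedule is feasible, and batch $i$ runs within $[t_i,u_i+1]$. Also $u_{i-1}<r_{f_i}\le t_i$, so each batch contains its flag job and the process ends. Online, a batch opens as soon as a waiting job reaches its starting deadline. All waiting jobs are then started, and new jobs are started on arrival until the batch closes. It remains only to choose the closing times.

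\subsection{Disjoint batches and rounding}

For $\gamma\in[0,1)$, let $\db^\gamma$ use the closing times
\[
u_i=\max\{t_i,\,u_{i-1}+1\}+\gamma ,
\]
and put $E_i=[u_i-\gamma,\,u_i+1]$. If batch $i$ opens before $E_i$ begins, then its part before $E_i$ lies in $[u_{i-1},u_{i-1}+1]\subseteq E_{i-1}$. So all jobs run inside $\bigcup_iE_i$, and the cost is at most $1+\gamma$ times the number of flag jobs. The $E_i$ are the $\gamma$-extensions of the Disjoint Batches algorithm of \cite{LKT}, so the analysis applies to that algorithm too.

\begin{lemma}\label{lem:count}
A block of length $L$ in an optimal schedule contains at most $\lceil L-\gamma\rceil$ flag jobs of $\db^\gamma$.
\end{lemma}
\begin{proof}
Suppose the block $[a,a+L]$ contains $k+1$ flag jobs. We must show that $L>k+\gamma$. For $k=0$ this holds because $L\ge1$. For $k\ge1$, let $f_i$ and $f_l$ be those with the smallest and largest index, so $l\ge i+k$. Since $t_i=s_{f_i}\ge a$, we have $u_i\ge a+\gamma$. Consecutive closing times are at least $1$ apart, so
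\[
a+L\ \ge\ r_{f_l}+1\ >\ u_{l-1}+1\ \ge\ a+\gamma+k. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:rand-ub}
If $\gamma\in[0,1)$ is drawn with density $\frac{1}{(1+\gamma)\ln2}$, then $\db^\gamma$ is $\frac1{\ln2}$-competitive.
\end{theorem}
\begin{proof}
Let $L_1,L_2,\dots$ be the block lengths of a fixed optimal schedule. By Lemma \ref{lem:count}, the cost is at most $(1+\gamma)\sum_b\lceil L_b-\gamma\rceil$. The factor $1+\gamma$ cancels against the density, giving
\[
\E[\alg]\ \le\ \frac1{\ln2}\sum_b\int_0^1\lceil L_b-\gamma\rceil\,d\gamma\ =\ \frac1{\ln2}\sum_bL_b\ =\ \frac{\opt}{\ln2}.
\]
Here we used that $\lceil L-\gamma\rceil$ equals $\lfloor L\rfloor+1$ for $\gamma<L-\lfloor L\rfloor$, and $\lfloor L\rfloor$ otherwise.
\end{proof}

\section{Oblivious adversary}\label{sec:rand-lb}

\subsection{An instance in rounds}\label{sec:rounds}

We use the instance of \cite[Section 4.2]{LKT} with shifted deadlines. Fix positive integers $K$ and $R$. A round that begins at time $T$ contains a rigid job released at $T$, and jobs $j_1,\dots,j_K$ with
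\[
r_{j_k}=T+k/K,\qquad s_{j_k}=T+k+3 .
\]
The adversary picks $y=m/K$ with $m\in\{0,\dots,K\}$, and the round ends at $T'=T+m+4$. The next round then begins. After $R$ rounds, one last rigid job is released at the time the final round ends.

Offline, we can start $j_1,\dots,j_m$ at $T+y$, and the remaining $j_k$ together with the rigid job at $T'$. Writing $y_i$ for the choice in round $i$, we get
\begin{equation}\label{eq:opt}
\opt\ \le\ 1+\sum_{i=1}^R(1+y_i).
\end{equation}

\begin{lemma}\label{lem:round}
Take any deterministic online algorithm, with or without restarts. In each round there is a number $g\in[0,1]$, determined by the adversary's choices in earlier rounds, such that the algorithm's cost during $[T,T']$ is at least $1+g+\mathbf 1\{g<y\}$.
\end{lemma}
\begin{proof}
Consider only completed runs. They cover $[T,T+1]$, because of the rigid job. Let $g$ be the largest number in $[0,1]$ such that they cover $[T,T+1+g]$. This is settled by time $T+3$, and the input before time $T+4$ does not depend on $y$.

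If $g<y$, then $g<1$, so a block ends at $T+1+g$. Job $j_m$ is released at $T+y>T+g$, so it runs in a later block. It finishes by $s_{j_m}+1=T'$, and thus adds $1$ to the cost.
\end{proof}

Each round is therefore a game of ski-rental type (compare \cite{KMMO}), in which the algorithm pays at least $1+g+\mathbf 1\{g<y\}$ and the adversary pays $1+y$.

\subsection{The distribution}

The distribution is essentially that of \cite[Section 4.3]{LKT}, and the averaging step is Yao's principle.

\begin{theorem}\label{thm:rand-lb}
No randomized online algorithm, even with restarts, is $c$-competitive for $c<\frac{\sqrt3+1}{2}$.
\end{theorem}
\begin{proof}
Let $p=\sqrt3-1$. Independently in each round, draw $U$ uniformly from $[0,1]$, and let $y$ be $\max\{0,p-U\}$ rounded up to a multiple of $1/K$. Then $\E[y]\le p^2/2+1/K$, and $\Pr[g<y]\ge p-g$ for every fixed $g\in[0,1]$.

Conditioning on the algorithm's coins and on the earlier rounds fixes $g$. So, by Lemma \ref{lem:round}, every round has expected cost at least $1+p$. Averaging the guarantee of a $c$-competitive algorithm over our random instance and using \eqref{eq:opt} gives
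\[
R(1+p)\ \le\ c\,\bigl(1+R(1+p^2/2+1/K)\bigr).
\]
Letting $R,K\to\infty$ yields $c\ge\frac{1+p}{1+p^2/2}=\frac{\sqrt3+1}{2}$.
\end{proof}

\section{Deterministic algorithm with restarts}\label{sec:restart}

In this section $\gamma=\phi-1\approx0.618$, so that
\begin{equation}\label{eq:phi}
1+\gamma=\frac{2+\gamma}{1+\gamma}=\phi .
\end{equation}

\subsection{The adversary}

\begin{lemma}\label{lem:restart-lb}
No deterministic online algorithm with restarts is $c$-competitive for $c<\phi$.
\end{lemma}
\begin{proof}
Use the instance of Section \ref{sec:rounds}. By Lemma \ref{lem:round}, the adversary may choose $y$ knowing $g$. If $g\ge\gamma$, it takes $y=0$, and the round costs at least $1+g\ge\phi$. If $g<\gamma$, it takes the least multiple $y$ of $1/K$ that exceeds $g$, and the round costs at least
\[
2+g\ \ge\ \phi(1+g)\ \ge\ \phi(1+y-1/K).
\]
In both cases the round costs at least $\phi(1-1/K)(1+y)$. By \eqref{eq:opt}, $\opt\le(1+1/R)\sum_i(1+y_i)$. Hence $\alg/\opt\ge\phi\,\frac{1-1/K}{1+1/R}$, which tends to $\phi$ as $R,K\to\infty$.
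\end{proof}

\subsection{Longest Nap}

By \eqref{eq:phi}, an algorithm can afford to pay $1+\gamma$ where the optimum pays $1$, and $2+\gamma$ where the optimum pays $1+\gamma$. This pairing comes from the Best Batch algorithm of \cite{LKT}, of which ours is a streamlined form.

We group the batches of Definition \ref{def:batch} into \emph{phases} of one or two batches. The flag job of the first batch of a phase is its \emph{primary} job. Suppose this batch opens at time $t$. For $u\ge t$, put
\[
w(u)=\min\{s_j:\ u<r_j\le t+1\},\qquad\text{where }\min\emptyset=\infty .
\]
If the batch closed at $u$, the jobs known at time $t+1$ would let the machine nap from $u+1$ until $w(u)$. We choose the longest nap. Let $u^*$ maximize $w(u)-u$ over $[t,t+\gamma]$, and let
\[
N=\max\{0,\ w(u^*)-u^*-1\}\in[0,\infty].
\]
Since $w$ is a right-continuous step function, the maximum is attained at $t$ or at a release time. By the choice of $u^*$,
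\begin{equation}\label{eq:nap}
w(u)\le u+1+N\qquad\text{for all }u\in[t,t+\gamma].
\end{equation}

\begin{algorithm}[h]
\caption{Longest Nap ($\LN$): a phase whose first batch opens at time $t$}
\label{alg:ln}
\begin{enumerate}
\item Start the waiting jobs at $t$, and start every job released in $(t,t+1]$ on arrival. At time $t+1$, compute $u^*$ and $N$.
\item If $N=0$, close the batch at $t+1+\gamma$. The phase ends and is \emph{long}.
\item If $N>0$, close the batch at $u^*$ in hindsight: stop the jobs released in $(u^*,t+1]$, and let them wait for the next batch.
\begin{enumerate}
\item If the next flag job is one of these stopped jobs, then its batch opens at $w(u^*)=u^*+1+N$. Close that batch at $t+1+\gamma+N$. The phase then ends and is \emph{long}.
\item Otherwise, the next flag job is released after $t+1$ or does not exist. The phase ends with its first batch and is \emph{short}.
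\end{enumerate}
\end{enumerate}
\end{algorithm}

Algorithm \ref{alg:ln} can be carried out online. In step 3, every stopped job has starting deadline at least $w(u^*)=u^*+1+N>t+1$, so it may be stopped. The next batch opens at the starting deadline of a stopped job or of a job released after $t+1$. In either case it opens after the decision at time $t+1$. Stopped runs add no cost, since they lie in $[t,t+1]$, where the primary job runs anyway.

Note that in every long phase $N$ is finite and the last batch closes at $t+1+\gamma+N$.

\begin{lemma}\label{lem:alg}
A short phase costs at most $1+\gamma$, and a long phase costs at most $2+\gamma$.
\end{lemma}
\begin{proof}
The jobs of a short phase run within $[t,u^*+1]$, and $u^*\le t+\gamma$. The jobs of a long phase run within $[t,\,t+2+\gamma+N]$ and avoid the subinterval $(u^*+1,\,u^*+1+N)$.
\end{proof}

Now fix an optimal schedule. For a given phase, let $x$ be the time at which the optimal schedule starts the primary job of that phase. Let $x'$ be the corresponding time for the next phase, with $x'=\infty$ if there is none. The primary job has starting deadline $t$. The next primary job is released after $t+1$, and also after the last batch of the phase closes. Therefore
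\begin{equation}\label{eq:x}
x\le t,\qquad x'>t+1,\qquad\text{and}\qquad x'>t+1+\gamma+N\ \text{ if the phase is long.}
\end{equation}
In particular $x<x'$, so the intervals $[x,x')$ of different phases are disjoint.

\begin{lemma}\label{lem:opt}
During $[x,x')$ the optimal schedule is busy for time at least $1$, and for time at least $1+\gamma$ if the phase is long.
\end{lemma}
\begin{proof}
The primary job runs during $[x,x+1]$, and $x+1<x'$. This proves the first claim.

Suppose the phase is long, and let the block containing the primary job end at $x+1+\delta$, where $\delta\ge0$. If $\delta\ge\gamma$, we are done, because $x+1+\gamma<x'$. Otherwise apply \eqref{eq:nap} with $u=t+\delta$. Together with \eqref{eq:x}, it gives a job $j$ with
\[
r_j>t+\delta\ge x+\delta\qquad\text{and}\qquad s_j\le t+\delta+1+N<x'-(\gamma-\delta).
\]
By the first bound, $j$ finishes after $x+1+\delta$, so it runs in a later block. By the second, at least $\gamma-\delta$ of its unit-length run comes before $x'$. The busy time during $[x,x')$ is thus at least $(1+\delta)+(\gamma-\delta)=1+\gamma$.
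\end{proof}

\begin{theorem}\label{thm:main}
$\LN$ is $\phi$-competitive, and no deterministic online algorithm with restarts has a smaller competitive ratio.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:alg} and \ref{lem:opt} and by \eqref{eq:phi}, each phase costs at most $\phi$ times the busy time of the optimal schedule during its interval $[x,x')$. These intervals are disjoint, so summing gives $\alg\le\phi\cdot\opt$. The lower bound is Lemma \ref{lem:restart-lb}.
\end{proof}

\begin{remark}
Like Best Batch, $\LN$ takes linear time when the jobs are sorted by release time. One backward scan of the jobs released in $(t,t+1]$ finds $u^*$ and $N$, and these intervals are disjoint for different phases. A running minimum over the waiting jobs finds each flag job.
\end{remark}

\subsection{Best Batch itself}

The same proof shows that the original algorithm $\bb^\gamma$ is $\phi$-competitive. We use the notation of \cite[Algorithm 4]{LKT}, with $t=s_p$. The primary and secondary flag jobs of $\bb^\gamma$ open the first and second batches of a phase. Its critical jobs $j^p_1,j^p_2,\dots$ mark the steps of $w$: we have $w=s_{j^p_k}$ on $[r_{j^p_{k-1}},r_{j^p_k})$, where $r_{j^p_0}=t$.

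If no job is released in $(t+\gamma,t+1]$, both algorithms stop nothing and the phase is short. Otherwise $j^p_{K^p}$ is the first critical job released after $t+\gamma$, and $\bb^\gamma$ minimizes
\[
C^p_k=d_{j^p_{K^p}}-t-\max\{0,\,w(u)-u-1\},\qquad\text{where }u=r_{j^p_{k-1}},
\]
over $k\le K^p$. This is our choice of the longest nap, and the case called tight in \cite{LKT} is $N=0$.

The only difference is that $\bb^\gamma$ closes a long phase at $t+1+\beta+N$, where $\beta=r_{j^p_{K^p}}-t\in(\gamma,1]$. Since $w$ is constant on $[t+\gamma,t+\beta)$, inequality \eqref{eq:nap} holds on all of $[t,t+\beta)$. For such a phase, the proofs of Lemmas \ref{lem:alg} and \ref{lem:opt} go through with $\beta$ in place of $\gamma$, and give the ratio $\frac{2+\beta}{1+\beta}<\phi$. Short phases are unchanged.

\end{document}
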